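\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}
\newtheorem{Defn-Remark}[Defn]{Definition and Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\inv}{^{\langle -1 \rangle}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
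\newcommand{\br}{\medskip\noindent}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Two-state free evolution without moments]{Two-state free evolution without moments, and its exact domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich's evolution equation
\[
\Phi[\rho, \psi \boxplus \rho^{\boxplus t}] = \mf{B}_t[\Phi[\rho, \psi]]
\]
relates states on non-commutative polynomials, of which $\rho$ is freely infinitely divisible. We prove it for joint laws of arbitrary $d$-tuples of unbounded self-adjoint operators, with no moments and no trace. More generally, we prove it for regular operators over any unital $C^\ast$-algebra, with completely positive maps as times. We also replace infinite divisibility by a necessary and sufficient condition. For probability measures on the line, $\Phi[\rho, \psi]$ is positive if and only if $\psi \boxplus \rho^{\boxplus t}$ is positive for all $t \geq 0$, which answers a question of Anshelevich. This equivalence fails for bounded tracial pairs, but holds in full generality once the times are allowed to be $2 \times 2$ matrices. Along the way, we show that free sums of regular self-adjoint operators are self-adjoint, and extend the Boolean-to-free Bercovici-Pata theorem to unbounded tuples.
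\end{abstract}

\maketitle

\section{Introduction}

\noindent
The transformations $\mf{B}_t[\phi] = (\phi^{\boxplus (1+t)})^{\uplus 1/(1+t)}$ of Belinschi and Nica \cite{BN08b,BN09} form a semigroup which passes, at time one, through the Boolean-to-free Bercovici-Pata bijection $\mf{B}$. In \cite{Ans10}, Anshelevich linked this semigroup to every free convolution semigroup. For functionals $\rho, \psi$ on polynomials in $d$ non-commuting variables, he defined $\phi = \Phi[\rho, \psi]$ by requiring the two-state cumulants of $(\phi, \psi)$ to be the free cumulants of $\rho$. He proved that if $\psi$ is a state and $\rho$ is a freely infinitely divisible state, then $\Phi[\rho, \psi]$ is a state, and
\begin{equation}
\label{Original}
\Phi[\rho, \psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}] = \mf{B}_{\mb{a}, t}[\Phi[\rho, \psi]],
\end{equation}
where $\mf{B}_{\mb{a}, t}$ is a version of $\mf{B}_t$ with a drift. As an identity between functionals, \eqref{Original} needs no positivity. As a theorem about distributions, it has two hypotheses: all moments are finite, and $\rho$ is infinitely divisible. We remove the first, and replace the second by a necessary and sufficient condition.

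\br
Nica \cite{Nic09} identified $\mf{B}[\Phi[\rho, \psi]]$ as the subordination distribution of $\psi \boxplus \rho$ with respect to $\psi$. Versions of \eqref{Original} for bounded operator-valued variables appear in \cite{ABFN13}, for semicircular $\rho$ and completely positive times, and in \cite{Liu18}, for general $\rho$. For a single scalar variable, complex analysis handles arbitrary probability measures, see \cite{Len07,Ans15,AH16,DJW21}. For unbounded tuples, neither moments nor the usual analytic transforms suffice: Williams \cite{Wil15} showed that the matricial Cauchy transform on the upper half-plane does not determine the law. He also showed that, in a tracial von Neumann algebra, the law is determined by arguments which mix the two half-planes, and constructed an additive $R$-transform over finite-dimensional algebras. The multivariate theory of infinite divisibility \cite{BN08a,BPV12,PV13}, on which the definition of $\Phi$ rests, has to our knowledge always required moments; compare Remark~4.6 of \cite{BPV12}.

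\br
Our first result, Theorem~\ref{Thm:Evolution}, is that
\[
\Phi[\rho, \psi \boxplus \rho^{\boxplus \alpha} \boxplus \delta_{\mb{a}}] = \mf{B}_{\mb{a}, \alpha}[\Phi[\rho, \psi]]
\]
holds as an equality of joint laws of regular self-adjoint operators over any unital $C^\ast$-algebra $\mc{B}$, for every completely positive $\alpha: \mc{B} \rightarrow \mc{B}$. For $\mc{B} = \mf{C}$, this covers all tuples of self-adjoint operators in all vector states. The identity itself is a short computation with subordination functions, as in the papers cited above. The work lies in showing that its terms are laws of operators, and that they are determined by their transforms. Regularity is automatic for finite-dimensional $\mc{B}$. In general it cannot simply be dropped, since the free sum may then fail to be essentially self-adjoint (Example~\ref{Example:Non-regular}). We do not treat non-regular operators in the presence of a trace.

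\br
Our second result concerns infinite divisibility. In \cite{Ans15}, Anshelevich observed that for probability measures, positivity of $\Phi[\rho, \psi]$ implies positivity of $\psi \boxplus \rho^{\boxplus t}$ for all $t \geq 0$, even if $\rho$ is not infinitely divisible. The Question in Section~3 of that paper asks whether the converse holds. We prove that it does (Theorem~\ref{Thm:One-variable}):
\begin{multline*}
\Phi[\rho, \psi] \text{ is a probability measure} \\
\Longleftrightarrow \quad \psi \boxplus \rho^{\boxplus t} \text{ is a probability measure for all } t \geq 0.
\end{multline*}
So in one variable, \eqref{Original} is an equation between measures whenever the evolution on its left-hand side exists. For every $d \geq 2$ the converse is false, already for bounded tracial tuples (Proposition~\ref{Prop:Counterexample}). The correct general statement involves two copies of the system. For all $d$ and $\mc{B}$, positivity of $\Phi[\rho, \psi]$ is equivalent to positivity of $(\psi \oplus \psi) \boxplus (\rho \oplus \rho)^{\boxplus \alpha}$ for all completely positive $\alpha$ on $\mc{B} \oplus \mc{B}$ (Theorem~\ref{Thm:Two-copies}).

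\br
Section~\ref{Section:Preliminaries} sets up unbounded laws and their transforms. Section~\ref{Section:Laws} proves a continuity theorem and defines the convolutions, $\Phi$, and $\mf{B}_{\mb{a}, \alpha}$. In Section~\ref{Section:Evolution} we prove the Bercovici-Pata theorem, the evolution equation and its converses, and finish with the operator constructions.

\section{Preliminaries}
\label{Section:Preliminaries}

\noindent
Throughout, $\mc{B}$ is a unital $C^\ast$-algebra and $d \geq 1$. We write $b > 0$ if $b$ is positive and invertible.

\subsection{Bimodules and regular operators}
A \emph{bimodule} is a right Hilbert $\mc{B}$-module $\mc{H}$ with a unital $\ast$-homomorphism from $\mc{B}$ to the adjointable operators $\mc{L}(\mc{H})$. It is \emph{pointed} if it comes with a vector $\xi$ such that $\ip{\xi}{\xi} = 1$ and $b \xi = \xi b$ for $b \in \mc{B}$. In that case $\mc{H} = \xi \mc{B} \oplus \mc{H}^\circ$. Strong convergence means norm convergence on each vector.

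\br
We use the following facts from Chapters 9 and 10 of \cite{Lan95}. A densely defined symmetric $\mc{B}$-linear operator $X$ is \emph{regular self-adjoint} if and only if $X \pm iy$ are onto for one, or equivalently all, $y > 0$. Such an $X$ has a functional calculus $C_b(\mf{R}) \rightarrow \mc{L}(\mc{H})$, which takes bounded, locally uniformly convergent sequences to strongly convergent ones. Every non-degenerate representation of $C_0(\mf{R})$ arises in this way. If $\dim \mc{B} < \infty$, every self-adjoint operator is regular.

\br
If $b \in \mc{L}(\mc{H})$ and $\im b \geq \eps > 0$, then $\norm{iy - b}^2 \leq y^2 - 2 \eps y + \norm{b}^2$. So for large $y$,
\begin{equation}
\label{Neumann}
(b - X)^{-1} = (iy - X)^{-1} \sum_{m=0}^\infty \bigl( (iy - b)(iy - X)^{-1} \bigr)^m,
\end{equation}
and letting $y \rightarrow \infty$ gives $\norm{(b - X)^{-1}} \leq 1/\eps$.

\subsection{Laws}
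Let $\hat{\mf{R}} = \mf{R} \cup \set{\infty}$, and let $\mc{A}$ be the full unital free product of $\mc{B}$ and $d$ copies of $C(\hat{\mf{R}})$. We write $f(x_j)$ for the function $f$ in the $j$th copy. The monomials
\begin{equation}
\label{Monomial}
f_1(x_{u(1)}) \, c_1 \, f_2(x_{u(2)}) \cdots c_{n-1} \, f_n(x_{u(n)}), \qquad c_k \in \mc{B}, \quad \norm{c_k} \leq 1,
\end{equation}
where $\vec{u}$ is any word in the letters $1, \ldots, d$, span a dense subspace of $\mc{A}$.

\begin{Defn}
A tuple $\mb{X} = (X_1, \ldots, X_d)$ of regular self-adjoint operators on a pointed bimodule defines a representation of $\mc{A}$, with $f(x_j)$ acting as $f(X_j)$. The \emph{law} of $\mb{X}$ is the map $\mu: \mc{A} \rightarrow \mc{B}$, $\mu[a] = \ip{\xi}{a \xi}$. It is \emph{bounded} if the $X_j$ can be taken bounded. We write $\mu_k \rightarrow \mu$ if $\norm{\mu_k[a] - \mu[a]} \rightarrow 0$ for all $a \in \mc{A}$.
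\end{Defn}

\noindent
No common domain for the $X_j$ is assumed. For $\mc{B} = \mf{C}$ and $d = 1$, laws are probability measures on $\mf{R}$, with weak convergence. For any law, the tail function
\[
e_\mu(y) = \max_j \norm{\mu \bigl[ x_j^2 (x_j^2 + y^2)^{-1} \bigr]}^{1/2}
\]
decreases to zero as $y \rightarrow \infty$. Let $\chi_k(x) = \max(-k, \min(x, k))$. The laws $\mu_k$ of the \emph{truncations} $(\chi_k(X_j))_j$ are bounded, satisfy $e_{\mu_k} \leq e_\mu$, and converge to $\mu$.

\br
For $s \in \mf{R}$, denote $r_s(x) = (1 + isx)^{-1}$. For each $\delta > 0$, the functions $r_s$ with $\abs{s} \leq \delta$ span a dense subspace of $C(\hat{\mf{R}})$. Indeed, if a complex measure annihilates them, then the Cauchy transform of its restriction to $\mf{R}$ vanishes on both half-planes, and $r_0 = 1$ excludes an atom at infinity.

\br
A unital completely positive $\mc{B}$-bimodule map $\mu: \mc{A} \rightarrow \mc{B}$ is a law provided that
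\begin{equation}
\label{Regularity}
\lim_{s \rightarrow 0} \mu[a \, r_s(x_j) \, a'] = \mu[a a'] \qquad \text{for all } j \text{ and all } a, a' \in \mc{A}.
\end{equation}
To see this, note that $\abs{1 - r_s}^2 = \re(1 - r_s)$. So \eqref{Regularity} implies that $r_s(x_j) \rightarrow 1$ strongly on the GNS bimodule of $\mu$, and each copy of $C_0(\mf{R})$ acts on it non-degenerately.

\subsection{Germs}
The following sets are analogs of the truncated cones of \cite{BV93}. For $\kappa > 1$ and $M > 0$, let
\[
\Gamma_{\kappa, M} = \set{b \in M_n(\mc{B}) : \im b > \norm{b}/\kappa + M}.
\]
They are open and convex, and
\begin{equation}
\label{Room}
b \in \Gamma_{\kappa, M}, \quad \norm{c} \leq \frac{\norm{b}}{4 \kappa} \quad \Longrightarrow \quad b + c \in \Gamma_{2 \kappa, M}.
\end{equation}

\begin{Defn}
A \emph{germ} $f$ assigns to each word $\vec{u}$, of length $n \geq 1$, an $M_n(\mc{B})$-valued function $f_{\vec{u}}(\lambda, b)$ with the following property. For all $\kappa > 1$ and $\eps > 0$ there is an $M = M(\vec{u}, \kappa, \eps)$ such that on $[-1,1]^n \times \Gamma_{\kappa, M}$, the function is defined, continuous in $\lambda$, holomorphic in $b$, and satisfies
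\[
\norm{f_{\vec{u}}(\lambda, b)} \leq \eps \norm{b}.
\]
Functions which agree on one such set are identified; by the identity theorem, they agree on any such set where both are holomorphic. Denote the vector space of germs by $\mc{E}$. We write $f_k \rightarrow f$ if $M(\vec{u}, \kappa, \eps)$ can be chosen independently of $k$, with pointwise convergence on the corresponding sets.
\end{Defn}

\noindent
We suppress $\vec{u}$, and often $\lambda$. Composition is always in the variable $b$, with $\vec{u}$ and $\lambda$ fixed, and $F\inv$ is the inverse under composition. A bounded linear map $\alpha: \mc{B} \rightarrow \mc{B}$ acts on the values of a germ entrywise.

\begin{Lemma}
\label{Lemma:Group}
Let $f, g \in \mc{E}$.
\begin{enumerate}
\item
$f \circ (\id + g) \in \mc{E}$.
\item
The germs $f^{(0)} = 0$, $f^{(m+1)} = f \circ (\id - f^{(m)})$ converge to a germ $f^\dagger$. The set $\id + \mc{E}$ is a group under composition, and $(\id + f)\inv = \id - f^\dagger$.
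\item
The operations in parts (a) and (b) preserve convergence of sequences.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\vec{u}$, $\kappa$ and $\eps \leq 1/(18 \kappa)$, and take $M = M(\vec{u}, 4 \kappa, \eps)$ for both $f$ and $g$. By \eqref{Room} and the Cauchy estimate, the derivative of $f$ has norm at most $9 \kappa \eps \leq \frac{1}{2}$ on $\Gamma_{2 \kappa, M}$. By convexity, $f$ is $\frac{1}{2}$-Lipschitz in $b$ there, and hence jointly continuous in $(\lambda, b)$. For $b \in \Gamma_{\kappa, M}$, it follows that $c \mapsto f(b - c)$ maps the ball $\norm{c} \leq 2 \eps \norm{b}$ to itself and is a $\frac{1}{2}$-contraction. This proves part (a).

It also shows that the iterates $f^{(m)}(b)$ stay in this ball, within distance $2^{-m} \norm{b}$ of the fixed point $f^\dagger(b)$. So $f^\dagger \in \mc{E}$, $f^{(m)} \rightarrow f^\dagger$, and $(\id + f) \circ (\id - f^\dagger) = \id$. A monoid in which every element has a right inverse is a group, which gives part (b).

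Along convergent sequences, one $M$ serves for all the terms. The Lipschitz bound then gives convergence of compositions, and the uniform bound $2^{-m} \norm{b}$ gives convergence of inverses.
\end{proof}

\subsection{Transforms}
Let $\mb{X}$ have law $\mu$. For a word $\vec{u}$ of length $n$ and $\lambda \in [-1,1]^n$, consider the regular self-adjoint operator
\[
X_\lambda = \diag(\lambda_1 X_{u(1)}, \ldots, \lambda_n X_{u(n)})
\]
on $\mc{H}^n$, where $0 \cdot X_j = 0$ is defined everywhere. Let $J: \mc{B}^n \rightarrow \mc{H}^n$ be the isometry $(c_k) \mapsto (\xi c_k)$. For $b \in M_n(\mc{B})$ with $\im b > 0$, define
\[
G_\mu(\lambda, b) = J^\ast (b - X_\lambda)^{-1} J \in M_n(\mc{B}).
\]
By \eqref{Neumann}, the entries of $G_\mu(\lambda, b)$ are the values of $\mu$ on elements of $\mc{A}$ which do not depend on $\mu$, and $G_\mu$ is holomorphic in $b$ and continuous in $\lambda$. The signs of the $\lambda_k$ play the role of the mixed half-planes of \cite{Wil15}. Continuity at $\lambda_k = 0$ will detect regularity.

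\br
For $b \in \Gamma_{\kappa, M}$, put $y = \norm{b}$ and $p = 1 - iy(iy - X_\lambda)^{-1}$. The resolvent identity gives
\[
(b - X_\lambda)^{-1} b - 1 = - \bigl( 1 + (b - X_\lambda)^{-1} (iy - b) \bigr) p.
\]
Since $b J = J b$ and $\norm{p J} \leq e_\mu(y)$, we obtain
\begin{equation}
\label{Tail}
\norm{G_\mu(\lambda, b) \, b - 1} \leq 3 \kappa \, e_\mu(\norm{b}).
\end{equation}
So $G_\mu(\lambda, b)$ is invertible for large $M$, and $F_\mu(\lambda, b) = G_\mu(\lambda, b)^{-1}$ defines an element of the group $\id + \mc{E}$. The \emph{self-energy} and the \emph{Voiculescu transform} of $\mu$ are the germs
\begin{equation}
\label{h-V}
h_\mu = \id - F_\mu, \qquad V_\mu = F_\mu\inv - \id, \qquad \text{so that} \qquad h_\mu = V_\mu \circ F_\mu.
\end{equation}

\section{Unbounded laws and their convolutions}
\label{Section:Laws}

\begin{Thm}
\label{Thm:Continuity}
A law $\mu$ is determined by $h_\mu$. If $\mu_k \rightarrow \mu$ are laws, then $h_{\mu_k} \rightarrow h_\mu$. Conversely, if $\mu_k$ are laws and $h_{\mu_k} \rightarrow h$ in $\mc{E}$, then $\mu_k$ converges to a law $\mu$, and $h = h_\mu$.
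\end{Thm}

\begin{proof}
If $\mu_k \rightarrow \mu$, then $G_{\mu_k} \rightarrow G_\mu$ and $e_{\mu_k} \rightarrow e_\mu$ pointwise. All the tail functions decrease to zero, so $\sup_k e_{\mu_k}(y) \rightarrow 0$ as $y \rightarrow \infty$. By \eqref{Tail}, $h_{\mu_k} \rightarrow h_\mu$.

Conversely, suppose $h_{\mu_k} \rightarrow h$, fix a word $\vec{u}$, and let $M = M(\vec{u}, 2, \frac{1}{4})$. On $[-1,1]^n \times \Gamma_{2,M}$, the functions $G_{\mu_k} = (b - h_{\mu_k})^{-1}$ converge pointwise to $G = (b - h)^{-1}$, which is continuous in $\lambda$. Put $y = 2M + 4$. For $\norm{c_l} \leq 1$, the matrix
\[
b = iy - \sum_{l=1}^{n-1} c_l \, e_{l, l+1}
\]
lies in $\Gamma_{2,M}$, and the $(1,n)$ entry of $G_{\mu_k}(\lambda, b)$ is
\begin{equation}
\label{Corner}
(iy)^{-n} \, \mu_k \bigl[ r_{\lambda_1/y}(x_{u(1)}) \, c_1 \cdots c_{n-1} \, r_{\lambda_n/y}(x_{u(n)}) \bigr].
\end{equation}
The functions $r_s$ with $\abs{s} \leq 1/y$ have dense span, and the $\mu_k$ are contractions. So $\mu_k$ converges on every monomial \eqref{Monomial}, and hence on $\mc{A}$. The limit $\mu$ is a unital completely positive bimodule map, and depends only on $h$. For constant sequences, this proves the first statement.

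To check \eqref{Regularity}, let $a, a'$ be monomials with words $\vec{v}, \vec{v}\,'$, and apply \eqref{Corner} to the word $(\vec{v}, j, \vec{v}\,')$. Continuity of $G$ in the coordinate of $\lambda$ attached to the middle letter gives \eqref{Regularity} when all the functions in $a, a'$ have the form $r_s$ with $\abs{s} \leq 1/y$. The general case follows by linearity and density, since $\norm{r_s} \leq 1$. Thus $\mu$ is a law. Finally $G_\mu = G$, so $h_\mu = h$.
\end{proof}

\begin{Defn-Remark}
A \emph{formal law} $\mu$ is an arbitrary element $F_\mu$ of $\id + \mc{E}$, with $h_\mu$ and $V_\mu$ given by \eqref{h-V}. Formal laws take the place of functionals which need not be positive. By Theorem~\ref{Thm:Continuity}, laws form a sequentially closed set of formal laws. By Lemma~\ref{Lemma:Group}, convergence may be tested on either $h$ or $V$. We define free and Boolean convolutions, their powers, and the monotone convolution of formal laws by
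\begin{gather*}
V_{\mu \boxplus \nu} = V_\mu + V_\nu, \qquad V_{\mu^{\boxplus \alpha}} = \alpha V_\mu, \\
h_{\mu \uplus \nu} = h_\mu + h_\nu, \qquad h_{\mu^{\uplus \alpha}} = \alpha h_\mu, \qquad F_{\mu \rhd \nu} = F_\mu \circ F_\nu.
\end{gather*}
A number $t \geq 0$ stands for the map $\alpha = t \cdot \id_{\mc{B}}$. For a tuple $\mb{a}$ of self-adjoint elements of $\mc{B}$, denote by $\delta_{\mb{a}}$ its law on $\mc{H} = \mc{B}$. Both $h_{\delta_{\mb{a}}}$ and $V_{\delta_{\mb{a}}}$ equal the germ $(\lambda, b) \mapsto a_\lambda$, which we also denote by $\mb{a}$. A law $\rho$ is \emph{freely infinitely divisible} if $\rho^{\boxplus 1/k}$ is a law for every $k \in \mf{N}$.
\end{Defn-Remark}

\noindent
The next theorem shows that $\boxplus$ and $\uplus$ have their usual meaning. For scalar Boolean sums, essential self-adjointness is due to Franz \cite{Fra09}.

\begin{Thm}
\label{Thm:Sums}
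Let $\mb{X}$, $\mb{Y}$ be tuples with laws $\mu$, $\nu$, acting on the free (respectively, Boolean) product of their pointed bimodules. Then each $X_j + Y_j$ is regular self-adjoint on $\Dom X_j \cap \Dom Y_j$, and the law of $\mb{X} + \mb{Y}$ is $\mu \boxplus \nu$ (respectively, $\mu \uplus \nu$).
\end{Thm}

\begin{Prop}
\label{Prop:Positivity}
Let $\phi, \psi$ be laws and $\alpha$ a completely positive map. Then $\alpha h_\phi$ and $h_\phi \circ F_\psi$ are self-energies of laws. Moreover, $\phi \rhd \psi$ is a law.
\end{Prop}

\noindent
Both results are proved in Section~\ref{Subsec:Operator-models}, using only the material above.

\begin{Defn-Remark}
For formal laws $\rho, \psi, \phi$, define $\Phi[\rho, \psi]$ and $\mf{B}_{\mb{a}, \alpha}[\phi]$ by
\[
h_{\Phi[\rho, \psi]} = V_\rho \circ F_\psi, \qquad h_{\mf{B}_{\mb{a}, \alpha}[\phi]} = h_\phi \circ (\id + \mb{a} + \alpha h_\phi)\inv.
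\]
If $\nu = \phi^{\boxplus (1 + \alpha)} \boxplus \delta_{\mb{a}}$, then $F_\nu\inv \circ F_\phi = \id + \mb{a} + \alpha h_\phi$, and therefore
\[
h_\nu - \mb{a} = (1 + \alpha) V_\phi \circ F_\nu = (1 + \alpha) h_{\mf{B}_{\mb{a}, \alpha}[\phi]}.
\]
Thus $\mf{B}_{\mb{a}, t}[\phi] = (\nu \uplus \delta_{-\mb{a}})^{\uplus 1/(1+t)}$, which is the definition in \cite{Ans10}. The map $\mf{B} = \mf{B}_{0,1}$ has $h_{\mf{B}[\phi]} = h_\phi^\dagger$. In other words, it is the bijection of formal laws given by
\[
V_{\mf{B}[\phi]} = h_\phi.
\]
Note also that $\Phi[\psi, \psi] = \psi$ and $\Phi[\mf{B}[\phi], \delta_0] = \phi$.
\end{Defn-Remark}

\begin{Remark}[Comparison with power series]
\label{Remark:Dictionary}
Let $\mc{B} = \mf{C}$, and let $\mu$ be a unital functional on $\mf{C} \langle x_1, \ldots, x_d \rangle$ whose moments grow at most exponentially. Its moment, Boolean cumulant and free cumulant series are related by
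\[
\eta^\mu = 1 - (1 + M^\mu)^{-1}, \qquad M^\mu(\mb{w}) = R^\mu \bigl( (1 + M^\mu(\mb{w})) \mb{w} \bigr),
\]
and if one of the three has coefficients of at most exponential growth, so do the others. Put $E_j = \diag(\lambda_k \delta_{j, u(k)})$, so that $X_\lambda = \sum_j E_j X_j$, and $w_j = b^{-1} E_j$. Then $\mu$ defines a formal law by $G_\mu = (1 + M^\mu(\mb{w})) b^{-1}$, and $h_\mu = b \, \eta^\mu(\mb{w})$. Replacing $b$ by $F_\psi(b)$ replaces $\mb{w}$ by $(1 + M^\psi(\mb{w})) \mb{w}$. Hence $V_\mu = b \, R^\mu(\mb{w})$, and
\begin{equation}
\label{Phi-series}
\eta^{\Phi[\rho, \psi]}(\mb{w}) = (1 + M^\psi(\mb{w}))^{-1} R^\rho \bigl( (1 + M^\psi(\mb{w})) \mb{w} \bigr).
\end{equation}
So all our operations agree with those of \cite{Ans10}.

The formal law of $\mu$ is a law if and only if $\mu$ is a state. Indeed, a state of exponential growth has bounded GNS operators. Conversely, suppose the formal law is a law. By \eqref{Corner}, its values on products of the $r_s(x_j)$ with small $s$ are obtained by expanding in geometric series and applying $\mu$. So as $s \rightarrow 0$, the joint moments of the self-adjoint elements $(r_{-s}(x_j) - r_s(x_j))/(2is)$ converge to those of $\mu$, and $\mu$ is positive.

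Finally, any state or conditionally positive functional on polynomials agrees, up to any given degree, with one defined by bounded operators: compress its GNS operators to a finite-dimensional space. So the theorem of \cite{Ans10} quoted in the introduction follows, degree by degree, from the bounded case of ours.
\end{Remark}

\section{The evolution equation and its converses}
\label{Section:Evolution}

\subsection{Properties of $\mf{B}$}
The following theorem was proved for probability measures in \cite{BP99}, for bounded tuples in \cite{BN08a}, and for operator-valued distributions with moments in \cite{BPV12}.

\begin{Thm}
\label{Thm:BP}
\begin{enumerate}
\item
Let $\mu_k$ be laws and $m_k \rightarrow \infty$ positive integers. Then $\mu_k^{\uplus m_k}$ converges to a law $\phi$ if and only if $\mu_k^{\boxplus m_k}$ converges to a law $\rho$, and in that case $\rho = \mf{B}[\phi]$.
\item
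$\mf{B}$ is a bijection from the set of all laws onto the set of freely infinitely divisible laws. If $\rho$ is freely infinitely divisible, then $\rho^{\boxplus \alpha}$ is a law for every completely positive $\alpha$.
\end{enumerate}
\end{Thm}

\begin{proof}
If either $m_k h_{\mu_k}$ or $m_k V_{\mu_k}$ converges in $\mc{E}$, then both $F_{\mu_k}$ and $F_{\mu_k}\inv$ converge to $\id$. Since $m_k h_{\mu_k} = (m_k V_{\mu_k}) \circ F_{\mu_k}$, Lemma~\ref{Lemma:Group} shows that the other sequence converges to the same limit. Both convolution powers are laws by Theorem~\ref{Thm:Sums}, so part (a) follows from Theorem~\ref{Thm:Continuity}.

Let $\phi$ be a law. By Proposition~\ref{Prop:Positivity} and induction, each iterate $h_\phi^{(m)}$ from Lemma~\ref{Lemma:Group} is the self-energy of a law. (In one variable, these are the iterated orthogonal convolutions of \cite{Len07}.) By Theorem~\ref{Thm:Continuity}, the same is true of their limit $h_\phi^\dagger$. So $\mf{B}[\phi]$ is a law. Then so is $\mf{B}[\phi]^{\boxplus \alpha} = \mf{B}[\phi^{\uplus \alpha}]$, and in particular $\mf{B}[\phi]$ is freely infinitely divisible. Conversely, if $\rho$ is freely infinitely divisible, part (a) with $\mu_k = \rho^{\boxplus 1/k}$ and $m_k = k$ shows that $\rho = \mf{B}[\phi]$ for a law $\phi$.
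\end{proof}

\subsection{Properties of $\Phi[\cdot, \cdot]$}

\begin{Thm}
\label{Thm:Evolution}
Let $\psi$ be a law.
\begin{enumerate}
\item
If $\rho$ is a freely infinitely divisible law, then $\Phi[\rho, \psi]$ is a law.
\item
Let $\rho$ be any formal law for which $\Phi[\rho, \psi]$ is a law. Let $\alpha: \mc{B} \rightarrow \mc{B}$ be completely positive, and let $\mb{a} \in \mc{B}^d$ be self-adjoint. Then $\psi \boxplus \rho^{\boxplus \alpha} \boxplus \delta_{\mb{a}}$ is a law, and
\begin{equation}
\label{Evolution}
\Phi[\rho, \psi \boxplus \rho^{\boxplus \alpha} \boxplus \delta_{\mb{a}}] = \mf{B}_{\mb{a}, \alpha}[\Phi[\rho, \psi]],
\end{equation}
both sides being laws.
\end{enumerate}
\end{Thm}

\begin{proof}
In part (a), $V_\rho$ is the self-energy of a law by Theorem~\ref{Thm:BP}, and so is $V_\rho \circ F_\psi$ by Proposition~\ref{Prop:Positivity}.

For part (b), denote
\[
\phi = \Phi[\rho, \psi], \qquad \psi' = \psi \boxplus \rho^{\boxplus \alpha} \boxplus \delta_{\mb{a}}, \qquad \sigma = \mf{B}[\delta_{\mb{a}} \uplus \phi^{\uplus \alpha}].
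\]
Since $F_{\psi'}\inv = F_\psi\inv + \mb{a} + \alpha V_\rho$, we have
\[
F_{\psi'}\inv \circ F_\psi = \id + \mb{a} + \alpha h_\phi = F_\sigma\inv.
\]
Thus, for arbitrary formal laws,
\begin{equation}
\label{Subordination}
\psi' = \psi \rhd \sigma, \qquad h_{\Phi[\rho, \psi']} = V_\rho \circ F_\psi \circ F_\sigma = h_\phi \circ F_\sigma = h_{\mf{B}_{\mb{a}, \alpha}[\phi]}.
\end{equation}
If $\phi$ is a law, then $\sigma$ is a law by Proposition~\ref{Prop:Positivity} and Theorems~\ref{Thm:Sums} and~\ref{Thm:BP}. By Proposition~\ref{Prop:Positivity}, $\psi \rhd \sigma$ is a law and $h_\phi \circ F_\sigma$ is the self-energy of a law.
\end{proof}

\noindent
For bounded laws and $\mb{a} = 0$, the following corollary is in \cite{ABFN13}.

\begin{Cor}
For completely positive $\alpha$ and $\alpha'$, the maps $\psi \mapsto \psi^{\boxplus (1 + \alpha)}$ and $\mf{B}_{\mb{a}, \alpha}$ take laws to laws, and $\mf{B}_{\mb{a}, \alpha} \circ \mf{B}_{\mb{a}', \alpha'} = \mf{B}_{\mb{a} + \mb{a}', \alpha + \alpha'}$.
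\end{Cor}

\begin{proof}
Apply part (b) of the theorem to $\Phi[\psi, \psi] = \psi$ and to $\Phi[\mf{B}[\phi], \delta_0] = \phi$. For the semigroup property, apply \eqref{Evolution} twice to the latter.
\end{proof}

\subsection{The converse in one variable}
In this subsection $\mc{B} = \mf{C}$ and $d = 1$. The symbols $F_\mu(z)$ and $V_\mu(z)$ denote the classical transforms, which correspond to the word of length one and $\lambda = 1$. Lemma~\ref{Lemma:Group} applies to these components on their own. Recall that $F_\mu$ is holomorphic on $\mf{C}^+$, with $\im F_\mu(z) \geq \im z$. Conversely, a holomorphic $F: \mf{C}^+ \rightarrow \mf{C}^+$ with $F(iy)/(iy) \rightarrow 1$ as $y \rightarrow \infty$ equals $F_\mu$ for a probability measure $\mu$ (Proposition~5.2 of \cite{BV93}).

\begin{Thm}
\label{Thm:One-variable}
For probability measures $\rho, \psi$ on $\mf{R}$, the following are equivalent.
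\begin{enumerate}
\item
For every $t \geq 0$, $V_\psi(z) + t V_\rho(z)$ is the Voiculescu transform of a probability measure.
\item
$\Phi[\rho, \psi]$ is a probability measure.
\item
The subordination distribution $\sigma$, defined by $\psi \boxplus \rho = \psi \rhd \sigma$, is freely infinitely divisible.
\end{enumerate}
\end{Thm}

\noindent
The implication from (a) to (c) is the one asked about in \cite{Ans15}. We deduce it from an estimate for finite time intervals.

\begin{Prop}
\label{Prop:Segment}
Let $T > 0$, and let $\set{\psi_t : 0 \leq t \leq T}$ be probability measures with $V_{\psi_t}(z) = V_{\psi_0}(z) + t V(z)$. Then $g = V \circ F_{\psi_0}$ extends holomorphically to $\mf{C}^+$, and
\begin{equation}
\label{Segment}
T \im g(z) \leq \im F_{\psi_0}(z) - \im z, \qquad z \in \mf{C}^+.
\end{equation}
\end{Prop}

\noindent
Equality holds if $\psi_0$ is freely infinitely divisible and $\psi_t = \psi_0^{\boxplus (1 - t/T)}$.

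\begin{proof}
Write $F_t = F_{\psi_t}$ and $g_s = V \circ F_s$; the times $s, t$ lie in $[0,T]$ unless stated otherwise. If $t_k \rightarrow s$, then $F_{t_k} \rightarrow F_s$ on a truncated cone, by Lemma~\ref{Lemma:Group}. By Vitali's theorem applied to the Cauchy transforms, the convergence is locally uniform on $\mf{C}^+$.

Fix $s$. Since $F_t\inv = F_s\inv + (t-s) V$, we have the identity of germs
\begin{equation}
\label{Characteristic}
F_t \bigl( z + (t-s) g_s(z) \bigr) = F_s(z).
\end{equation}
Choose a truncated cone $\Gamma$ on which $g_s$ is holomorphic and $T \abs{g_s(z)} < \im z$. By the identity theorem, \eqref{Characteristic} holds on $\Gamma$ for all $t$. The set
\[
\Omega_s = \set{z \in \mf{C}^+ : F_s'(z) \neq 0}
\]
has discrete complement in $\mf{C}^+$, so both $\Omega_s$ and $\Omega_s \cap \Gamma$ are connected.

\br
\emph{Step 1. The function $g_s$ continues holomorphically to $\Omega_s$. On each compact subset of $\Omega_s$, equation \eqref{Characteristic} holds for all $t$ close enough to $s$.}

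Fix a closed disc $\Delta \subset \Omega_s \cap \Gamma$. Let $U \supset \Delta$ be a connected open set with compact closure in $\Omega_s$. The difference quotient $(F_s(w) - F_s(z))/(w - z)$ is continuous, and is non-zero for $w = z \in \overline{U}$. So for some $r > 0$ it is defined and non-zero whenever $z \in \overline{U}$ and $\abs{w - z} \leq r$. In particular, $\abs{F_s(w) - F_s(z)}$ is bounded away from zero for $z \in \overline{U}$ and $\abs{w - z} = r$.

By Rouch\'e's theorem, for $t$ close to $s$ and every $z \in U$, the equation $F_t(w) = F_s(z)$ has exactly one root $w = \omega_t(z)$ with $\abs{w - z} < r$, and this root is simple. By the implicit function theorem and uniqueness, $\omega_t$ is holomorphic on $U$. If also $\abs{t - s} \max_\Delta \abs{g_s} < r$, then \eqref{Characteristic} and uniqueness give $\omega_t(z) = z + (t-s) g_s(z)$ on $\Delta$. So for each such $t \neq s$, the function $(\omega_t(z) - z)/(t - s)$ is the analytic continuation of $g_s$ from $\Delta$ to $U$. Exhausting $\Omega_s$ by an increasing sequence of sets $U$ completes the step.

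\br
\emph{Step 2. Near each point $(s, z_0)$ of $[0,T] \times \mf{C}^+$, the function $(t,w) \mapsto F_t(w)$ is the restriction of a holomorphic function of two complex variables.}

Suppose first that $z_0 \in \Omega_s$. The map $(t,z) \mapsto (t, z + (t-s) g_s(z))$ is holomorphic near $(s, z_0)$ in $\mf{C}^2$, fixes this point, and has Jacobian determinant $1$ there. Let $(t, \theta(t,w))$ be its local inverse. By Step 1, $F_t(w) = F_s(\theta(t,w))$ for $(t,w) \in [0,T] \times \mf{C}^+$ near $(s, z_0)$, as required.

If $z_0 \notin \Omega_s$, express $F_t(w)$ as a Cauchy integral over a small circle in $\Omega_s$ centered at $z_0$. Cut the circle into finitely many arcs, each contained in one of the neighborhoods just constructed. The integral over each arc is then holomorphic in $(t,w)$ near $(s, z_0)$.

\br
\emph{Step 3. The estimate.}

Fix $z \in \Omega_0$. If $\im g_0(z) \leq 0$, then \eqref{Segment} is clear. If $\im g_0(z) > 0$, the point $z + t g_0(z)$ stays in $\mf{C}^+$ for all $t \geq 0$. The function $t \mapsto F_t(z + t g_0(z))$ is real-analytic on $[0,T]$ by Step 2, and equals $F_0(z)$ for small $t$ by Step 1. So it is constant, and
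\[
\im F_0(z) = \im F_T(z + T g_0(z)) \geq \im z + T \im g_0(z).
\]
Thus $F_0(z) - z - T g_0(z)$ has non-negative imaginary part on $\Omega_0$. Its isolated singularities are therefore removable, and \eqref{Segment} holds on all of $\mf{C}^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:One-variable}]
By \eqref{Subordination},
\begin{equation}
\label{Sigma}
\psi \boxplus \rho = \psi \rhd \mf{B}[\Phi[\rho, \psi]].
\end{equation}
Formal laws form a group under $\rhd$, so $\sigma = \mf{B}[\Phi[\rho, \psi]]$. Hence (b) and (c) are equivalent by Theorem~\ref{Thm:BP}. They imply (a) by Theorem~\ref{Thm:Evolution}.

Assume (a). Letting $T \rightarrow \infty$ in \eqref{Segment} shows that $g = V_\rho \circ F_\psi$ extends to $\mf{C}^+$ with $\im g \leq 0$. Also $g(iy) = o(y)$. So $z - g(z) = F_\phi(z)$ for a probability measure $\phi$. The probability measures $\psi \boxplus \rho$ and $\psi \rhd \mf{B}[\phi]$ have the same classical transform $F_\psi \circ (\id + g)\inv$, so they coincide. Comparing with \eqref{Sigma} gives $\Phi[\rho, \psi] = \phi$.
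\end{proof}

\begin{Remark}
The theorem concerns measures, and fails for moment sequences of unrestricted growth. Let $\rho = \frac{1}{2}(\delta_{-1} + \delta_1)$, and let $\psi$ be an even functional of variance $\frac{1}{2}$. By \eqref{Phi-series}, $\Phi[\rho, \psi]$ has second moment $1$ and fourth moment $\frac{1}{2}$, so it is not a state.

However, the cumulants of $\psi$ can be chosen so that the Hankel matrices $H_n(t)$, $n \geq 1$, of the moments of $\psi \boxplus \rho^{\boxplus t}$ up to order $2n$ are positive definite for all $t \geq 0$. This is clear for $H_1(t)$. Suppose it holds for $H_{n-1}(t)$, and first set the cumulant of $\psi$ of order $2n$ equal to zero. By the free central limit theorem, $H_n(t)$ is positive definite for large $t$. Increasing this cumulant only increases the last diagonal entry of $H_n(t)$, and a large enough increase handles the remaining compact set of times.
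\end{Remark}

\subsection{The converse in several variables}

\begin{Prop}
\label{Prop:Counterexample}
Let $\mc{B} = \mf{C}$ and $d \geq 2$. There are bounded tracial laws $\rho, \psi$ such that $\psi \boxplus \rho^{\boxplus t}$ is a bounded tracial law for every $t \geq 0$, but $\Phi[\rho, \psi]$ is not a law.
\end{Prop}

\begin{proof}
We may take $d = 2$, setting any further variables equal to zero, and we use Remark~\ref{Remark:Dictionary} throughout. For $p, q > 0$ and $c \in \mf{R}$, let $\mu_{p,q,c}$ be the functional with free cumulant series
\[
p z_1^2 + q z_2^2 - c \, (z_1 z_1 z_2 z_2 + z_1 z_2 z_2 z_1 + z_2 z_2 z_1 z_1 + z_2 z_1 z_1 z_2).
\]
It has exponential growth, and is tracial since its cumulants are cyclically invariant. Let $\psi = \mu_{1,1,0}$, the law of two free standard semicircular elements. We claim that
\begin{equation}
\label{Region}
\mu_{p,q,c} \text{ is a state whenever } 32 \abs{c} \leq pq.
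\end{equation}

For each pair $(i,j)$, exactly one of the four quartic monomials has the form $z_i z_k z_l z_j$; put $W_{ij} = x_l x_k - \delta_{kl}$. Then $W_{ij}^\ast = W_{ji}$, and $W_{ij}$ has norm at most $4$ in the GNS representation of $\psi$. Write $m = 1 + M^\psi(\mb{w})$. The coefficient of $w_{\vec{v}}$ in $m w_k m w_l m$ equals $\psi[x_{\vec{v}} W_{ij}]$. Indeed, both count the non-crossing pairings of equal letters in the word $(\vec{v}, l, k)$ which do not pair the last two positions together. So by \eqref{Phi-series}, the Boolean cumulant functional $\eta$ of $\Phi[\mu_{1,1,c}, \psi]$ satisfies
\[
\eta[x_i P x_j] = \delta_{ij} \psi[P] - c \, \psi[P W_{ij}].
\]
Any polynomial without constant term has the form $A = P_1 x_1 + P_2 x_2$. Write $\norm{P}_2^2 = \psi[P^\ast P]$. Since $\psi$ is a trace, $\eta[A^\ast A]$ is real, and
\[
\eta[A^\ast A] \geq \norm{P_1}_2^2 + \norm{P_2}_2^2 - 4 \abs{c} \bigl( \norm{P_1}_2 + \norm{P_2}_2 \bigr)^2.
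\]
So for $\abs{c} \leq \frac{1}{8}$, $\eta$ is conditionally positive, and is therefore the Boolean cumulant functional of a state \cite{Ans10}. By Theorem~\ref{Thm:Evolution}(b), $\psi \boxplus \mu_{1,1,c} = \mu_{2,2,c}$ is a state. Multiplying its variables by $\sqrt{p/2}$ and $\sqrt{q/2}$ gives $\mu_{p, q, cpq/4}$, which proves \eqref{Region}.

Now take $\rho = \mu_{64,1,2}$. By \eqref{Region}, $\rho$ is a state, and so is
\[
\psi \boxplus \rho^{\boxplus t} = \mu_{1 + 64 t, \, 1 + t, \, 2t}
\]
for every $t \geq 0$. On the other hand, let $\phi = \Phi[\rho, \psi]$. By \eqref{Phi-series}, its Boolean cumulants of odd order vanish, as does $\eta^\phi[x_2 x_1]$. Therefore
\[
\phi[(x_1 x_2)^\ast (x_1 x_2)] = \eta^\phi[x_2 x_1 x_1 x_2] = \psi[x_1^2] - 2 = -1. \qedhere
\]
\end{proof}

\noindent
The equivalence is restored by letting one copy of the system drive another. For a formal law $\mu$ over $\mc{B}$, define a formal law $\mu \oplus \mu$ over $\mc{B} \oplus \mc{B}$ by
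\[
F_{\mu \oplus \mu}(b_1, b_2) = (F_\mu(b_1), F_\mu(b_2)).
\]
If $\mu$ is the law of $\mb{X}$, this is the law of $\mb{X} \oplus \mb{X}$. For $\mc{B} = \mf{C}$, the completely positive maps on $\mc{B} \oplus \mc{B}$ are the $2 \times 2$ matrices with non-negative entries.

\begin{Thm}
\label{Thm:Two-copies}
Let $\mc{B}$ and $d$ be arbitrary, $\psi$ a law, and $\rho$ a formal law. The following are equivalent.
\begin{enumerate}
\item
$\Phi[\rho, \psi]$ is a law.
\item
$(\psi \oplus \psi) \boxplus (\rho \oplus \rho)^{\boxplus \alpha}$ is a law for every completely positive $\alpha$ on $\mc{B} \oplus \mc{B}$.
\item
The same holds for the maps $\alpha_t(b_1, b_2) = (t b_2, 0)$, for arbitrarily large $t$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\phi = \Phi[\rho, \psi]$. Since $\Phi[\rho \oplus \rho, \psi \oplus \psi] = \phi \oplus \phi$, Theorem~\ref{Thm:Evolution} over $\mc{B} \oplus \mc{B}$ shows that (a) implies (b). Clearly (b) implies (c).

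Assume (c). Let $t \geq 1$ be such that $\nu = (\psi \oplus \psi) \boxplus (\rho \oplus \rho)^{\boxplus \alpha_t}$ is the law of a tuple $\mb{Z}$ on $(\mc{H}, \xi)$. The inverse of $\id + \alpha_t h_{\phi \oplus \phi}$ is the map $(b_1, b_2) \mapsto (b_1 - t h_\phi(b_2), b_2)$. So by \eqref{Subordination},
\[
G_\nu(b_1, b_2) = \bigl( G_\psi(b_1 - t h_\phi(b_2)), \ G_\psi(b_2) \bigr).
\]
Put $D = (t^{-1/2}, 1) \in \mc{B} \oplus \mc{B}$. The operators $D Z_j D$ are regular self-adjoint, because $\pm i - D Z_j D = D (\pm i D^{-2} - Z_j) D$ is onto by \eqref{Neumann}. Restrict them to the direct summand $\mc{H} \cdot (1,0)$. This is a pointed bimodule over $\mc{B}$, with vector $\xi \cdot (1,0)$ and with $b$ acting on the left as $(b,b)$. Let $\phi_t$ be the resulting law.

If $b \in \Gamma_{\kappa, M}$, then $(tb, b) \in \Gamma_{t \kappa, M}$. So for $M$ large enough, depending on $t$,
\[
G_{\phi_t}(b) = t \, \bigl[ G_\nu(tb, b) \bigr]_1 = t \, G_\psi \bigl( t (b - h_\phi(b)) \bigr) = G_{\psi_{(t)}}(F_\phi(b)),
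\]
where $[\cdot]_1$ is the first component, and $\psi_{(t)}$ is the law of $\mb{X}/t$ for $\mb{X}$ with law $\psi$. Thus $\psi_{(t)} \rhd \phi = \phi_t$ is a law. As $t \rightarrow \infty$ along a sequence, $\psi_{(t)} \rightarrow \delta_0$, so $h_{\phi_t} \rightarrow h_\phi$ by Lemma~\ref{Lemma:Group}. By Theorem~\ref{Thm:Continuity}, $\phi$ is a law.
\end{proof}

\subsection{Operator models}
\label{Subsec:Operator-models}
With respect to the decomposition $\mc{H} = \xi \mc{B} \oplus \mc{H}^\circ$, a bounded tuple has the form
\[
X_j = \begin{pmatrix} a_j & \zeta_j^\ast \\ \zeta_j & T_j \end{pmatrix}, \qquad a_j = a_j^\ast \in \mc{B}, \quad \zeta_j \in \mc{H}^\circ, \quad T_j = T_j^\ast \in \mc{L}(\mc{H}^\circ).
\]
Any such data $(\mc{H}^\circ, a_j, \zeta_j, T_j)$ define a bounded law $\mu$. The Schur complement formula gives
\begin{equation}
\label{Schur}
h_\mu(\lambda, b) = a_\lambda + \zeta_\lambda^\ast (b - T_\lambda)^{-1} \zeta_\lambda,
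\end{equation}
where $a_\lambda$, $\zeta_\lambda$, $T_\lambda$ are formed in the same way as $X_\lambda$.

\br
The free product of pointed bimodules $(\mc{H}_1, \xi_1)$ and $(\mc{H}_2, \xi_2)$ is
\[
\mc{H} = \xi \mc{B} \oplus \bigoplus_{m \geq 1} \ \bigoplus_{i_1 \neq i_2 \neq \cdots \neq i_m} \mc{H}_{i_1}^\circ \otimes_{\mc{B}} \cdots \otimes_{\mc{B}} \mc{H}_{i_m}^\circ.
\]
Let $P_i$ be the projection onto the tensors with $i_1 = i$. Then $\mc{H} \simeq \mc{H}_i \otimes_{\mc{B}} (1 - P_i) \mc{H}$, and an operator $C$ on $\mc{H}_i$ acts as $C \otimes 1$. This action preserves strong convergence of bounded sequences, so it extends to regular self-adjoint operators through their functional calculus. The Boolean product is $\xi \mc{B} \oplus \mc{H}_1^\circ \oplus \mc{H}_2^\circ$. There, operators on $\mc{H}_i$ are extended by zero, and $P_i$ is the projection onto $\mc{H}_i^\circ$. In both cases,
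\begin{equation}
\label{Projections}
P_1 P_2 = 0, \qquad \norm{C (1 - P_i)} \leq \norm{C \xi_i} \quad \text{for } C \in \mc{L}(\mc{H}_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Sums}]
We expand the resolvent in alternating words; related factorizations for bounded variables appear in \cite{Haa97,Leh01}. Fix $j$, and write $X = X_j$, $Y = Y_j$. For $z = \pm iy$, consider the contractions
\[
p = 1 - z (z - X)^{-1}, \qquad q = 1 - z (z - Y)^{-1}.
\]
By \eqref{Projections},
\[
\norm{pq} \leq \norm{p (1 - P_1)} + \norm{q^\ast (1 - P_2)} \leq e_\mu(y) + e_\nu(y),
\]
and the same bound holds for $qp$. Take $y$ so large that this bound is at most $\frac{1}{2}$. An alternating product of $m$ factors then has norm at most $2^{-\lfloor m/2 \rfloor}$, so the series
\[
A = -p + pq - pqp + \cdots, \qquad A' = -q + qp - qpq + \cdots
\]
converge. They satisfy $A = -p(1 + A')$ and $A' = -q(1 + A)$. Hence
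\[
S := 1 + A + A' = (1 - p)(1 + A') = (1 - q)(1 + A).
\]
It follows that $S$ maps into $\Dom X \cap \Dom Y$, and that
\[
(z - X - Y) S = z (1 + A') + z (1 + A) - z S = z.
\]
As $y \rightarrow \infty$, $p$ and $q$ tend to zero strongly, so $S \rightarrow 1$ strongly. Therefore $\Dom X \cap \Dom Y$ is dense. Since $X + Y$ is symmetric and $\pm iy - X - Y$ are onto, $X + Y$ is regular self-adjoint, with $(z - X - Y)^{-1} = S/z$.

Now fix such a $y$, and replace $\mb{X}, \mb{Y}$ by their truncations, with laws $\mu_k, \nu_k$. The bounds above hold uniformly in $k$, and each term of the series converges strongly. So the resolvents of $\chi_k(X_j) + \chi_k(Y_j)$ at $\pm iy$ converge strongly to those of $X_j + Y_j$. By the Stone-Weierstrass theorem, the same holds for all functions in $C(\hat{\mf{R}})$. Thus the laws of the truncated sums converge to the law of $\mb{X} + \mb{Y}$. By Lemma~\ref{Lemma:Group} and Theorem~\ref{Thm:Continuity}, also $\mu_k \boxplus \nu_k \rightarrow \mu \boxplus \nu$ and $\mu_k \uplus \nu_k \rightarrow \mu \uplus \nu$. So it suffices to identify the law of the sum for bounded tuples.

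In the Boolean case, the sum has data
\[
(\mc{H}_1^\circ \oplus \mc{H}_2^\circ, \ a_j + a_j', \ \zeta_j \oplus \zeta_j', \ T_j \oplus T_j'),
\]
so the self-energies add by \eqref{Schur}. In the free case, $X_\lambda$ and $Y_\lambda$ are bounded and free over $M_n(\mc{B})$. Voiculescu's theorem \cite{Voi95} states that the operator-valued $R$-transforms of such variables add, in a neighborhood of zero. Since $V(b) = R(b^{-1})$ when $\norm{b^{-1}}$ is small, the Voiculescu transforms add.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Positivity}]
By truncation, Lemma~\ref{Lemma:Group} and Theorem~\ref{Thm:Continuity}, we may assume that $\phi$ and $\psi$ are bounded. This case is known \cite{Ans10,ABFN13,Liu18}, and we recall the constructions. Let $\phi$ have data $(\mc{H}^\circ, a_j, \zeta_j, T_j)$.

Let $\mc{H}^\circ \otimes_\alpha \mc{B}$ be the bimodule obtained by separation and completion from the inner product $\ip{v \otimes c}{v' \otimes c'} = c^\ast \alpha(\ip{v}{v'}) c'$. By \eqref{Schur}, the data
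\[
(\mc{H}^\circ \otimes_\alpha \mc{B}, \ \alpha(a_j), \ \zeta_j \otimes 1, \ T_j \otimes 1)
\]
have self-energy $\alpha h_\phi$.

Next, let $\psi$ be the law of a bounded tuple $\mb{K}$ on $(\mc{K}, \xi')$. Let $W: \mc{H}^\circ \rightarrow \mc{K} \otimes_{\mc{B}} \mc{H}^\circ$ be the adjointable isometry $v \mapsto \xi' \otimes v$, and consider the data
\[
(\mc{K} \otimes_{\mc{B}} \mc{H}^\circ, \ a_j, \ W \zeta_j, \ K_j \otimes 1 + W T_j W^\ast).
\]
The operator $W^\ast (b - K_\lambda \otimes 1)^{-1} W$ is left multiplication by $G_\psi(\lambda, b)$. So by the resolvent identity,
\[
Q = W^\ast (b - K_\lambda \otimes 1 - W T_\lambda W^\ast)^{-1} W
\]
satisfies $Q = G_\psi + G_\psi T_\lambda Q$, that is, $Q = (F_\psi - T_\lambda)^{-1}$. By \eqref{Schur}, these data have self-energy $h_\phi \circ F_\psi$.

Finally, $h_{\phi \rhd \psi} = h_\psi + h_\phi \circ F_\psi$, so $\phi \rhd \psi$ is a law by the Boolean case of Theorem~\ref{Thm:Sums}.
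\end{proof}

\begin{Example}
\label{Example:Non-regular}
For a von Neumann algebra $\mc{B}$, regularity cannot be weakened to affiliation with $\mc{L}(\mc{H})$. Let $\mc{B} = \ell^\infty(\set{0, 1, 2, \ldots})$ and $\mc{H} = \xi \mc{B} \oplus \zeta \mc{B}$, where $\ip{\zeta}{\zeta} = 1$ and $(b_n)_n \, \zeta = \zeta \, (b_{n+1})_n$. For $c = (2^n)_n$, the matrix
\[
\begin{pmatrix} 0 & c \\ c & 0 \end{pmatrix}
\]
is a self-adjoint operator affiliated with $\mc{L}(\mc{H}) = M_2(\mc{B})$. Take two free copies $X, Y$ of it, and evaluate the inner product of the free product at the coordinate $0$. This gives a Hilbert space with an orthonormal basis indexed by the alternating words in two letters, which we identify with $\mf{Z}$.

In this basis, $X + Y$ is the Jacobi matrix with zero diagonal and with entry $2^n$ between adjacent words of lengths $n$ and $n+1$. Since $\abs{X}$ and $\abs{Y}$ are diagonal, finitely supported vectors form a core for $X + Y$ on $\Dom X \cap \Dom Y$. Every formal solution of $(X + Y) f = 0$ satisfies $f(\pm(n+1)) = - \frac{1}{2} f(\pm(n-1))$ for $n \geq 1$, and so is square summable. This is the limit circle case, and $X + Y$ is not essentially self-adjoint.
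\end{Example}

\begin{thebibliography}{ABFN13}

\bibitem[Ans10]{Ans10}
Michael Anshelevich, \emph{Free evolution on algebras with two states}, J. Reine Angew. Math. \textbf{638} (2010), 75--101.

\bibitem[Ans15]{Ans15}
\bysame, \emph{Free evolution on algebras with two states, {II}}, Pacific J. Math. \textbf{276} (2015), 257--280, \texttt{arXiv:1204.0289}.

\bibitem[ABFN13]{ABFN13}
Michael Anshelevich, Serban~T. Belinschi, Maxime F{\'e}vrier, and Alexandru Nica, \emph{Convolution powers in the operator-valued framework}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2063--2097.

\bibitem[AH16]{AH16}
Octavio Arizmendi and Takahiro Hasebe, \emph{Free subordination and {B}elinschi-{N}ica semigroup}, Complex Anal. Oper. Theory \textbf{10} (2016), \texttt{arXiv:1408.5983}.

\bibitem[BN08a]{BN08a}
Serban~T. Belinschi and Alexandru Nica, \emph{{$\eta$}-series and a {B}oolean {B}ercovici-{P}ata bijection for bounded {$k$}-tuples}, Adv. Math. \textbf{217} (2008), 1--41.

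\bibitem[BN08b]{BN08b}
\bysame, \emph{On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution}, Indiana Univ. Math. J. \textbf{57} (2008), 1679--1713.

\bibitem[BN09]{BN09}
\bysame, \emph{Free {B}rownian motion and evolution towards $\boxplus$-infinite divisibility for $k$-tuples}, Internat. J. Math. \textbf{20} (2009), 309--338.

\bibitem[BPV12]{BPV12}
Serban~T. Belinschi, Mihai Popa, and Victor Vinnikov, \emph{Infinite divisibility and a non-commutative {B}oolean-to-free {B}ercovici-{P}ata bijection}, J. Funct. Anal. \textbf{262} (2012), 94--123, \texttt{arXiv:1007.0058}.

\bibitem[BP99]{BP99}
Hari Bercovici and Vittorino Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by Philippe Biane, Ann. of Math. (2) \textbf{149} (1999), 1023--1060.

\bibitem[BV93]{BV93}
Hari Bercovici and Dan Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

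\bibitem[DJW21]{DJW21}
Ethan Davis, David Jekel, and Zhichao Wang, \emph{Tree convolution for probability distributions with unbounded support}, \texttt{arXiv:2102.01214}, 2021.

\bibitem[Fra09]{Fra09}
Uwe Franz, \emph{Monotone and {B}oolean convolutions for non-compactly supported probability measures}, Indiana Univ. Math. J. \textbf{58} (2009), 1151--1185.

\bibitem[Haa97]{Haa97}
Uffe Haagerup, \emph{On {V}oiculescu's {$R$}- and {$S$}-transforms for free non-commuting random variables}, Free probability theory, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~127--148.

\bibitem[Lan95]{Lan95}
E.~Christopher Lance, \emph{Hilbert {$C^\ast$}-modules}, London Mathematical Society Lecture Note Series, vol. 210, Cambridge University Press, 1995.

\bibitem[Leh01]{Leh01}
Franz Lehner, \emph{On the computation of spectra in free probability}, J. Funct. Anal. \textbf{183} (2001), 451--471.

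\bibitem[Len07]{Len07}
Romuald Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. \textbf{246} (2007), 330--365.

\bibitem[Liu18]{Liu18}
Weihua Liu, \emph{Relations between convolutions and transforms in operator-valued free probability}, \texttt{arXiv:1809.05789}, 2018.

\bibitem[Nic09]{Nic09}
Alexandru Nica, \emph{Multi-variable subordination distributions for free additive convolution}, J. Funct. Anal. \textbf{257} (2009), 428--463.

\bibitem[PV13]{PV13}
Mihai Popa and Victor Vinnikov, \emph{Non-commutative functions and the non-commutative free {L}\'evy-{H}in\v{c}in formula}, Adv. Math. \textbf{236} (2013), 131--157.

\bibitem[Voi95]{Voi95}
Dan Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\bibitem[Wil15]{Wil15}
John~D. Williams, \emph{{$B$}-valued free convolution for unbounded operators}, \texttt{arXiv:1507.02580}, 2015.

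\end{thebibliography}

\end{document}
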